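\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\tilde{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\|#1\|}

\title[Optimal stability for fractional diffusion]
{Optimal stability for the source and the initial state of time
fractional diffusion equations from partial boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal modulus of continuity for the recovery of the initial
state, or of the factor $f$ of a source $g(t)f(x)$, in a diffusion equation of
order $\alpha\in(0,1)$ in time. The flux is measured with accuracy
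$\varepsilon$ on an arbitrary open part of the boundary, during a finite time,
and the unknown is bounded in a Sobolev space of order $k$. If the measurement
starts at $t=0$, the modulus is $|\ln\varepsilon|^{-k}$ for the initial state,
and also for the source when $g$ is not too flat at the origin. It is
$(\ln|\ln\varepsilon|/|\ln\varepsilon|)^k$ in the class of all nonzero $g$, and
for measurements which start after the initial time or after the source has
stopped. Matching examples are given in every domain. In particular, the rates
do not depend on $\alpha$. The main tool is a quantitative unique continuation
theorem for the resolvent and for its jump, which we deduce from the cost of
fast controls for the heat equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Settings}
Fix $\alpha\in(0,1)$, a bounded connected open set $\Omega\subset\R^d$,
$d\ge1$, of class $C^2$, and a nonempty relatively open set
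$\Sigma\subset\partial\Omega$. Write $\R_+:=(0,+\infty)$, and let
$\partial_t^\alpha$ be the Caputo derivative,
\[
\partial_t^\alpha v(t):=\frac1{\Gamma(1-\alpha)}\,
\partial_t\int_0^t\frac{v(s)-v(0)}{(t-s)^{\alpha}}\,ds .
\]
We are concerned with the initial boundary value problem
\begin{equation}\label{ibvp}
\begin{cases}
\partial_t^\alpha u-\Delta u=g(t)f(x)&\text{in }\R_+\times\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega,\\
u=0&\text{on }\R_+\times\partial\Omega,
\end{cases}
\end{equation}
where $f,u_0\in L^2(\Omega)$ and the real-valued function $g\in L^1(\R_+)$ is
known. Given $0\le T_0<T<\infty$, we ask how accurately $f$ or $u_0$ is
determined by the normal derivative $\partial_\nu u$ on $(T_0,T)\times\Sigma$.
The Laplace transform of a function $v$ is written
$\tilde v(p):=\int_0^\infty e^{-pt}v(t)\,dt$.

\subsection{A short review of earlier work}
Uniqueness for such problems is well developed, see \cite{SY,JLLY,KSXY}. Owing
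to the memory of the equation, it persists for measurements taken after the
source has stopped \cite{JK,Y,J,CJKL}. Stability is known in cylindrical domains
\cite{KY}, and for special orders when a snapshot of the solution is added to
the data \cite{KM}.

The closest work is that of Kian, Soccorsi and Triki \cite{KST}. For $d=2,3$
and an unknown in $H^k_0(\Omega)$, they obtain the modulus
$|\ln\varepsilon|^{-a}$ for all
\begin{equation}\label{old}
a<\min\Big(k,\frac{d^2}{2(s-d)}\Big),\qquad s=1+\lfloor2/\alpha\rfloor,
\end{equation}
where $\varepsilon$ is the norm of $\partial_\nu u$ in
$L^{2/\alpha}(\R_+;L^2(\partial\Omega))$. Thus the whole boundary is observed
for all times, and the exponent tends to zero with $\alpha$. For the source,
the arXiv version of \cite{KST} assumes $\inf_{p>0}|\tilde g(p)|>0$. This
hypothesis has to be replaced, since $\tilde g(p)\to0$ as $p\to+\infty$ for
every integrable $g$. We know of no later improvement of \eqref{old}, and of no
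matching lower bounds.

For the heat equation, logarithmic estimates and their dual, the cost of
approximate controls, are classical \cite{FCZ,Ph,CY}. See \cite{YL} for
equations which are fractional in space. Such results are closely tied to final
state observability, whose analogue for $\alpha<1$ fails for localized interior
observations \cite{CEM}.

We take over from \cite{KST} the passage to the resolvent by the Laplace
transform. For delayed measurements we use the jump of this transform across
the negative axis, an idea found in uniqueness proofs, see \cite{JK,CJKL}. The
new ingredient is Theorem \ref{thmUC}, which bounds both objects from below.

\subsection{The direct problem}
Let $A$ be the operator $-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$,
and let $Bv:=\partial_\nu v|_\Sigma$. The norms of $L^2(\Omega)$ and
$L^2(\Sigma)$ are both written $\norm\cdot$. Since
$D(A^{7/8})\subset H^{7/4}(\Omega)$, the trace theorem gives
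\begin{equation}\label{trace}
\norm{Bv}\le C\norm{A^{7/8}v}.
\end{equation}
As usual (see \cite{SY} and \cite[Appendix A]{KST}), the solution of
\eqref{ibvp} is
\[
u(t)=S_0(t)u_0+\int_0^tg(s)S_1(t-s)f\,ds,
\]
where $S_0(t):=E_{\alpha,1}(-t^\alpha A)$,
$S_1(t):=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)$, and $E_{\alpha,\beta}$ is
the Mittag-Leffler function. Put $\zeta:=e^{i\pi\alpha}$. To $h\in L^2(\Omega)$
we attach the $L^2(\Sigma)$-valued functions
\begin{gather*}
y_j(t):=BS_j(t)h\quad(j=0,1),\qquad R(z):=B(A+z)^{-1}h,\\
J_0(z):=\zeta R(\zeta z)-\bar\zeta R(\bar\zeta z),\qquad
J_1(z):=R(\bar\zeta z)-R(\zeta z),\\
F_0(r):=r^{\alpha-1}J_0(r^\alpha),\qquad F_1(r):=J_1(r^\alpha).
\end{gather*}
Fix $\frac\pi2<\theta<\theta'<\min(\pi,\frac\pi\alpha-\frac\pi2)$ and let
$\cS:=\{t\in\C\setminus\{0\}:|\arg t|<\theta'\}$. Let $\gamma\subset\cS$ be the
contour made of the arc $\{|t|=1,\ |\arg t|\le\theta\}$ and the rays
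$e^{\pm i\theta}[1,+\infty)$, oriented from the lower ray to the upper one.

\begin{proposition}\label{pr}
Let $h\in L^2(\Omega)$, $\beta_0:=7\alpha/8$ and $\beta_1:=1-\alpha/8$. For
$j=0,1$, the function $y_j$ extends holomorphically to $\cS$, and
\begin{gather}
\norm{y_j(t)}\le C|t|^{-\beta_j}\norm h,\qquad t\in\cS,\label{p1}\\
\tilde y_0(p)=p^{\alpha-1}R(p^\alpha),\qquad\tilde y_1(p)=R(p^\alpha),
\qquad\re p>0,\label{p2}\\
y_j(t)=\frac1{2\pi i}\int_0^\infty e^{-rt}F_j(r)\,dr,\qquad t>0,\label{p3}\\
\int_\gamma e^{rt}y_j(t+s)\,dt=e^{-rs}F_j(r),\qquad r>0,\ s\ge0.\label{p4}
\end{gather}
\end{proposition}

\subsection{Inverse problems}
Fix a real number $k>0$ and set $\norm h_k:=\norm{A^{k/2}h}$. If $k$ is an
integer, $D(A^{k/2})$ contains $H^k_0(\Omega)$, on which $\norm\cdot_k$ is
equivalent to the Sobolev norm. For $M,\varepsilon>0$ put
\[
\cL:=\ln(3+M/\varepsilon).
\]
The size of the data is expressed by the condition
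\begin{equation}\label{data}
\norm{\partial_\nu u}_{L^1(T_0,T;L^2(\Sigma))}\le\varepsilon .
\end{equation}
This norm is weaker than the one in \cite{KST}. In the next two theorems, $C$
depends only on $\Omega,\Sigma,\alpha,k,T_0,T$ and, in the first one, on $g$.

\begin{theorem}\label{thm1}
Let $u_0=0$, and assume that $g$ is not almost everywhere zero on $(0,T)$. If
$T_0>0$, assume also that $g=0$ on $(T_0,T)$. Then $\norm f_k\le M$ and
\eqref{data} imply
\begin{equation}\label{m1}
\norm f\le CM\Big(\frac{\ln\cL}{\cL}\Big)^k .
\end{equation}
If $T_0=0$ and there is $c_0>0$ such that
\begin{equation}\label{G}
|\tilde g(p)|\ge e^{-c_0p^{\alpha/2}}\quad\text{for all large }p\in\R_+,
\end{equation}
then they imply
\begin{equation}\label{m2}
\norm f\le CM\cL^{-k}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $f=0$. Then $\norm{u_0}_k\le M$ and \eqref{data} imply
\[
\norm{u_0}\le CM
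\begin{cases}
\cL^{-k}&\text{if }T_0=0,\\
(\ln\cL/\cL)^k&\text{if }T_0>0.
\end{cases}
\]
\end{theorem}

None of these rates can be improved, even by observing the whole boundary up to
$t=+\infty$.

\begin{theorem}\label{thm3}
Let $q\in[2,\infty]$. In each case below there is $c>0$ such that, for every
sufficiently small $\varepsilon>0$, some real-valued $h\in C_0^\infty(\Omega)$
satisfies
\[
\norm h_k\le1,\qquad
\norm{\partial_\nu u}_{L^q(T_0,+\infty;L^2(\partial\Omega))}\le\varepsilon,
\]
together with the indicated lower bound.
\begin{enumerate}[i)]
\item $\norm h\ge c|\ln\varepsilon|^{-k}$, when $T_0=0$, $g\in L^1(\R_+)$ is
arbitrary, and $(f,u_0)$ is either $(h,0)$ or $(0,h)$.
\item $\norm h\ge c(\ln|\ln\varepsilon|/|\ln\varepsilon|)^k$, when
\begin{enumerate}[a)]
\item $(f,u_0)=(0,h)$ and $T_0>0$; or
\item $(f,u_0)=(h,0)$ and $\supp g\subset[0,T_1]$ with $T_1<T_0$; or
\item $(f,u_0)=(h,0)$, $T_0=0$, and
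$\tilde g(i\tau)=O(e^{-c_1|\tau|^\beta})$ for $\tau\in\R$, with $c_1>0$ and
$\beta>\alpha/2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Hence the decay of the exponent \eqref{old} as $\alpha\to0$ is not a property
of the inverse problem. Only the constants depend on $\alpha$, and we do not
track this dependence.

Condition \eqref{G} holds if $g$ is continuous at $0$ and $g(0)\ne0$. More
generally, it holds if $g$ has one sign near $0$ and
$\int_0^t|g|\ge\exp(-Ct^{-\alpha/(2-\alpha)})$ for small $t$, as one sees by
taking $t=p^{\alpha/2-1}$. The power $\alpha/2$ in \eqref{G} is sharp. Indeed,
for $\beta\in(0,1)$ let $g$ be the one-sided stable probability density, for
which $\tilde g(p)=e^{-p^\beta}$. Then the optimal rate is \eqref{m2} if
$\beta\le\alpha/2$, and \eqref{m1} if $\beta>\alpha/2$. For an individual $g$
covered neither by \eqref{G} nor by Theorem \ref{thm3} ii), our results only
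place the modulus between these two rates.

Some restriction on $g$ is needed when $T_0>0$. If $A\phi=\lambda\phi$ and
$\chi\in C_0^\infty(0,T_0)$, then $u=\chi(t)\phi(x)$ solves \eqref{ibvp} with
$f=\phi$ and $g=\partial_t^\alpha\chi+\lambda\chi$, and it vanishes for
$t>T_0$.

\subsection{Outline}
Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s2}, and Theorem
\ref{thm3} in Section \ref{s3}. Proposition \ref{pr} is checked in Appendix
\ref{sA}. Appendix \ref{sB} contains the proof of the unique continuation
theorem on which Section \ref{s2} rests.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s2}
A dilation $(t,x)\mapsto(a^{2/\alpha}t,ax)$ affects only the constants in our
statements, so we assume from now on that $A\ge1$. We shall often use the
moment inequality
\begin{equation}\label{mom}
\norm{A^sv}\le\norm v^{1-s/s'}\norm{A^{s'}v}^{s/s'},\qquad0<s\le s'.
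\end{equation}

\subsection{Preliminaries}
For $N\in\N$, let $\Pi_N$ be the spectral projection of $A$ on $[1,N^2]$, and
\[
\cH_N:=\{h\in L^2(\Omega):\norm h=1,\ \norm{\Pi_Nh}\ge1/2\}.
\]

\begin{theorem}\label{thmUC}
There is $C_1=C_1(\Omega,\Sigma,\alpha)>0$ with the following property. Let
$N\ge2$, $h\in\cH_N$ and $\rho\in[1,N]$, and let $Z\subset[\rho^2,2\rho^2]$
have measure at least $\rho^2/2$. Then
\begin{align}
\sup_{z\in Z}\norm{R(z)}&\ge\Big(\frac\rho{2N}\Big)^{C_1N},\label{uc1}\\
\sup_{z\in Z}\norm{J_j(z)}&\ge N^{-C_1N},\qquad j=0,1.\label{uc2}
\end{align}
\end{theorem}

Let $h$ stand for the unknown, $f$ or $u_0$, and let $\eta$ be the left-hand
side of \eqref{data}. It suffices to find $N_0$ and $C$ such that, for
$N\ge N_0$ and $h\in\cH_N$,
\begin{equation}\label{goal}
\eta\ge e^{-CN},\qquad\text{respectively}\qquad\eta\ge N^{-CN},
\end{equation}
according to whether the claimed rate is $\cL^{-k}$ or $(\ln\cL/\cL)^k$.
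Indeed, let $h\ne0$ satisfy $\norm h_k\le M$ and \eqref{data}. Put
$\Lambda:=(M/\norm h)^{1/k}\ge1$ and $N:=N_0+\lceil2^{1/k}\Lambda\rceil$. Then
$\norm{h-\Pi_Nh}\le N^{-k}M\le\norm h/2$, so $h/\norm h\in\cH_N$. As
$M/\varepsilon=\Lambda^k\norm h/\varepsilon$, the first bound in \eqref{goal}
gives $\cL\le CN$. The second gives $\cL\le CN\ln N$, hence $\cL/\ln\cL\le CN$.
Since $N\le C\Lambda$, these are the required estimates.

Two lemmas from function theory will be needed. The first one allows us to
avoid the zeros of $\tilde g$.

\begin{lemma}\label{lAH}
Let $\varphi\in L^1(\R_+)$ be nonzero, $a:=\inf\supp\varphi$ and $\delta>0$.
For all large $r$, the set
\[
Z:=\{p^\alpha:\ r\le p\le2^{1/\alpha}r,\
|\tilde\varphi(p)|\ge e^{-(a+\delta)p}\}\subset[r^\alpha,2r^\alpha]
\]
has measure at least $r^\alpha/2$.
\end{lemma}

\begin{proof}
The Ahlfors--Heins theorem \cite{AH} asserts the following. If
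$U\not\equiv-\infty$ is subharmonic and nonpositive in $\{\re p>0\}$, and
$-a':=\sup U(p)/\re p$, then $U(p)/p\to-a'$ as $p\to+\infty$ along the real
axis outside a set $G$ with $\int_Gdp/p<\infty$. Normalize
$\norm\varphi_{L^1}=1$ and take $U=\ln|\tilde\varphi|$. Since
$|\tilde\varphi(p)|\le e^{-a'\re p}$, the Paley--Wiener theorem gives
$a'\le a$. Finally $\{p^\alpha:p\in G\}$ has finite logarithmic measure too, so
it meets $[r^\alpha,2r^\alpha]$ in a set of measure $o(r^\alpha)$.
\end{proof}

\begin{lemma}\label{lH}
Let $I\subset\R_+$ be a compact interval of positive length, and let
$C_*,\beta>0$. There are $C>0$ and $\vartheta\in(0,1)$ such that every
holomorphic $Y:\cS\to L^2(\Sigma)$ with $\norm{Y(t)}\le C_*|t|^{-\beta}$ and
$\int_I\norm{Y(t)}dt\le\eta$ satisfies
\[
\Big\|\int_\gamma e^{pt}Y(t)\,dt\Big\|
\le C\big(e^p\eta^\vartheta+e^{-p|\cos\theta|}\big),\qquad p\ge1.
\]
\end{lemma}

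\begin{proof}
Let $D$ be an open annular sector, relatively compact in $\cS$, which contains
$I$ and the arc of $\gamma$. The primitive $\mathcal Y$ of $Y$ vanishing at
$\min I$ is bounded by $C$ on $D$ and by $\eta$ on $I$. Apply the two-constants
theorem to the subharmonic function $\ln\norm{\mathcal Y}$ in $D\setminus I$.
This gives $\norm{\mathcal Y}\le C\eta^\vartheta$ in a fixed neighborhood of
the arc, so $\norm Y\le C\eta^\vartheta$ on the arc by Cauchy's estimate. The
rays contribute at most $2C_*\int_1^\infty e^{-ps|\cos\theta|}ds$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We may assume that $g=0$ on $(T,+\infty)$. This truncation leaves the data
unchanged, and it alters $\tilde g(p)$ by $O(e^{-pT})$, so that \eqref{G}
survives with a larger $c_0$. Let $f=h\in\cH_N$. Then $Bu=g*y_1$, and
$\int_0^\infty e^{-t}\norm{Bu(t)}dt\le C$ by \eqref{p1}. If $T_0=0$, we split
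the Laplace integral at $T$ and get from \eqref{p2}
\begin{equation}\label{lap}
|\tilde g(p)|\,\norm{R(p^\alpha)}\le\eta+Ce^{-pT},\qquad p\ge1.
\end{equation}

\noindent{\it First case: $T_0=0$ and \eqref{G} holds.}
Use \eqref{uc1} with $\rho=N$ and $Z=[N^2,2N^2]$. For large $N$, \eqref{lap}
yields
\[
2^{-C_1N}e^{-\sqrt2c_0N}\le\eta+Ce^{-TN^{2/\alpha}}.
\]
Since $2/\alpha>1$, the last term is absorbed by the left-hand side, and
$\eta\ge e^{-CN}$.

\medskip\noindent{\it Second case: $T_0=0$ and $g$ is arbitrary.}
Here $a:=\inf\supp g<T$. Put $\delta:=(T-a)/2$ and
\begin{equation}\label{r}
r:=3C_1\delta^{-1}N\ln N,\qquad\rho:=r^{\alpha/2}.
\end{equation}
For large $N$ we have $\rho\in[1,N]$. On the set $Z$ given by Lemma \ref{lAH}
for $\varphi=g$, \eqref{lap} implies
$\norm{R(p^\alpha)}\le e^{Tp}\eta+Ce^{-\delta p}$. By \eqref{uc1},
\[
N^{-2C_1N}\le e^{2^{1/\alpha}Tr}\eta+CN^{-3C_1N},
\]
and therefore $\eta\ge N^{-CN}$ for large $N$.

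\medskip\noindent{\it Third case: $T_0>0$.}
Let $T_1:=\sup\supp g\le T_0$. Put $\varphi(s):=g(T_1-s)$ for $0<s<T_1$ and
$\varphi(s):=0$ otherwise, so that $\inf\supp\varphi=0$. For $t>0$,
\[
Y(t):=Bu(T_1+t)=\int_0^{T_1}\varphi(s)y_1(t+s)\,ds .
\]
If $t\in\cS$ and $s\ge0$, then $t+s\in\cS$ and $|t+s|\ge|t|\sin\theta'$. So $Y$
is holomorphic in $\cS$, and $\norm{Y(t)}\le C|t|^{-\beta_1}$. Apply Lemma
\ref{lH} with $I\subset(T_0-T_1,T-T_1)$, and set $\delta:=|\cos\theta|/2$. In
view of \eqref{p4},
\begin{equation}\label{jump}
|\tilde\varphi(p)|\,\norm{J_1(p^\alpha)}
\le C\big(e^p\eta^\vartheta+e^{-2\delta p}\big),\qquad p\ge1.
\end{equation}
With this $\delta$, define $r,\rho$ by \eqref{r} and $Z$ by Lemma \ref{lAH}.
Then $|\tilde\varphi(p)|\ge e^{-\delta p}$ for $p^\alpha\in Z$, and
\eqref{uc2} gives
\[
N^{-C_1N}\le Ce^{2^{1+1/\alpha}r}\eta^\vartheta+CN^{-3C_1N}.
\]
Again $\eta\ge N^{-CN}$ for large $N$. This proves \eqref{goal} in all
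cases.\qed

\subsection{Proof of Theorem \ref{thm2}}
Let $u_0=h\in\cH_N$, so that $Bu=y_0$. If $T_0=0$, then \eqref{p1} and
\eqref{p2} give \eqref{lap} with $p^{\alpha-1}$ in place of $\tilde g(p)$. This
factor obeys the lower bound in \eqref{G}, so the first case above yields
$\eta\ge e^{-CN}$.

If $T_0>0$, Lemma \ref{lH} for $Y=y_0$ and $I=[T_0,T]$, together with
\eqref{p4}, gives \eqref{jump} with $p^{\alpha-1}\norm{J_0(p^\alpha)}$ on the
left. Since $p^{\alpha-1}\ge e^{-\delta p}$ for large $p$, the argument of the
third case, with $Z=[\rho^2,2\rho^2]$, yields $\eta\ge N^{-CN}$.\qed

\section{Proof of Theorem \ref{thm3}}\label{s3}
In this section $\Sigma=\partial\Omega$, $n$ is a large integer, and constants
do not depend on $n$.

\subsection{The test functions}
Fix a ball $\mathcal O\subset\Omega$ at distance $d_0>0$ from $\partial\Omega$,
and put $\delta:=\frac{d_0}2\cos\frac{\pi\alpha}2$ and $K:=2/\delta$. There are
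real functions $\chi_n\in C_0^\infty(\mathcal O)$ with $\norm{\chi_n}=1$ whose
derivatives of any order $m\le4n$ are bounded by $C(Cn)^m$. These are the
normalized Ehrenpreis cutoffs, see \cite[Section 1.4]{H}. Let
$\psi:=e^{iKnx_1}\chi_n$. Then
$\norm{A^{1/2}\psi}^2=(Kn)^2+\norm{\nabla\chi_n}^2$, so \eqref{mom} and the
Leibniz formula give
\[
\norm{A^{1/2}\psi}\le Cn,\qquad\norm{A^n\psi}\ge(Kn)^{2n},\qquad
\norm{A^{2n}\psi}\le(Cn)^{4n}.
\]
Set $h_n:=A^n\psi/\norm{A^n\psi}\in C_0^\infty(\Omega)$. For $2n\ge k$,
\begin{equation}\label{hn}
\norm{h_n}=1,\qquad\norm{h_n}_k\le\norm{A^nh_n}^{k/(2n)}\le(C_2n)^k.
\end{equation}

Let $R$, $F_j$ and $y_j$ be attached to $h_n$. For $\phi\in C_0^\infty(\Omega)$
we have $B\phi=0$, hence $B(A+z)^{-1}A\phi=-zB(A+z)^{-1}\phi$. Consequently
\[
R(z)=\norm{A^n\psi}^{-1}(-z)^nB(A+z)^{-1}\psi .
\]
Next, for $\re\omega>0$,
\[
B(A+\omega^2)^{-1}\psi
=\int_0^\infty e^{-\omega s}BA^{-1/2}\sin(sA^{1/2})\psi\,ds .
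\]
The factor of $e^{-\omega s}$ is bounded by $C\norm{A^{1/2}\psi}\le Cn$. It
vanishes for $s<d_0$, by finite speed of propagation for the wave equation.
Taking $\omega=p^{\alpha/2}$ we obtain
\begin{equation}\label{Rn}
\norm{R(p^\alpha)}\le C\Big(\frac\varrho{Kn}\Big)^{2n-1}e^{-2\delta\varrho},
\qquad\varrho:=|p|^{\alpha/2},\quad|\arg p|\le\pi.
\end{equation}

\subsection{The size of the data}
Let $t_0\ge0$ and $1\le q\le\infty$. By \eqref{p3}, \eqref{Rn} and Minkowski's
inequality, with $\varrho=r^{\alpha/2}$,
\[
\norm{y_j}_{L^q(t_0,+\infty;L^2(\partial\Omega))}\le
C\int_0^\infty e^{-rt_0}(1+r^{-2})
\Big(\frac\varrho{Kn}\Big)^{2n-1}e^{-2\delta\varrho}\,dr .
\]
For large $n$ the interval $(0,1)$ contributes at most $C(Kn)^{1-2n}$. As
$K\delta=2$, we have $(\varrho/Kn)^{2n-1}e^{-\delta\varrho}\le e^{1-2n}$, so
the interval $(1,+\infty)$ contributes at most $Ce^{-2n}$. If $t_0>0$, its
contribution is also at most
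$C(Kn)^{1-2n}\Gamma(\alpha n+1)t_0^{-\alpha n-1}$. Therefore
\begin{equation}\label{yn}
\norm{y_j}_{L^q(t_0,+\infty;L^2(\partial\Omega))}\le
\begin{cases}
Ce^{-2n}&\text{if }t_0=0,\\
C(t_0)^nn^{-(2-\alpha)n}&\text{if }t_0>0.
\end{cases}
\end{equation}

Let $\eta_n$ be the norm, as in Theorem \ref{thm3}, of the data produced by
$h_n$. These data are $y_0$ or $g*y_1$. In case i), \eqref{yn} and Young's
inequality give $\eta_n\le e^{-n}$ for large $n$. In cases ii a) and ii b), we
take $t_0=T_0$ and $t_0=T_0-T_1$ respectively, and get $\eta_n\le n^{-n}$.

In case ii c), $y_1$ is integrable by \eqref{yn}. So the Fourier transform of
$g*y_1$, extended by zero to $t<0$, is $\tilde g(i\tau)R((i\tau)^\alpha)$. By
\eqref{Rn} its norm is at most
\[
C(Kn)^{1-2n}(1+|\tau|)^{\alpha n}e^{-c_1|\tau|^\beta}
\le C^nn^{-(2-\alpha/\beta)n}e^{-c_1|\tau|^\beta/2}.
\]
Plancherel's theorem and Fourier inversion bound the $L^2$ and $L^\infty$ norms
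of the data, and hence $\eta_n$, by $C^nn^{-(2-\alpha/\beta)n}$. Here
$2-\alpha/\beta>0$. Thus in all three cases of ii) there is $c_2>0$ such that
$\eta_n\le n^{-c_2n}$ for large $n$.

Take $n=\lceil|\ln\varepsilon|\rceil$ in case i), and
$n=\lceil2|\ln\varepsilon|/(c_2\ln|\ln\varepsilon|)\rceil$ in case ii). Then
$\eta_n\le\varepsilon$ for small $\varepsilon$. Let $h$ be the real or the
imaginary part of $(C_2n)^{-k}h_n$, whichever has the larger norm. The problem
\eqref{ibvp} is real, so the data of $h$ have norm at most $\varepsilon$. By
\eqref{hn}, $\norm h_k\le1$ and $\norm h\ge\frac12(C_2n)^{-k}$.\qed

\appendix

\section{Proof of Proposition \ref{pr}}\label{sA}
For any $\theta_0>\pi\alpha/2$ one has $|E_{\alpha,\beta}(z)|\le C/(1+|z|)$ in
the sector $\theta_0\le|\arg z|\le\pi$, see \cite[Theorem 1.6]{P}. This applies
to $z=-\lambda t^\alpha$ with $\lambda>0$ and $t\in\cS$, because
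$\pi-\alpha\theta'>\pi\alpha/2$. Since
$\lambda^{7/8}(1+\lambda|t|^\alpha)^{-1}\le|t|^{-7\alpha/8}$, the eigenfunction
series of $S_j(t)h$ converges in $D(A^{7/8})$, locally uniformly in $\cS$.
Holomorphy and \eqref{p1} now follow from \eqref{trace}.

The Laplace transforms of $E_{\alpha,1}(-\lambda t^\alpha)$ and
$t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$ are
$p^{\alpha-1}(\lambda+p^\alpha)^{-1}$ and $(\lambda+p^\alpha)^{-1}$, see
\cite{P}. This gives \eqref{p2}. By \eqref{trace},
$\norm{R(z)}\le C(1+|z|)^{-1/8}\norm h$ for $|\arg z|\le\pi\alpha$. So
\eqref{p2} continues $\tilde y_j$ analytically up to $\arg p=\pm\pi$, and
\[
F_j(r)=\tilde y_j(re^{-i\pi})-\tilde y_j(re^{i\pi}).
\]
Folding the contour in the Laplace inversion formula onto the negative axis
gives \eqref{p3}.

Finally, \eqref{p1} allows us to rotate the path of integration in the Laplace
transform. Thus $\tilde y_j(p)=\int_0^{\infty e^{i\phi}}e^{-pt}y_j(t)\,dt$
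whenever $|\phi|\le\theta$, $|\arg p|\le\pi$ and $|\phi+\arg p|<\pi/2$. Take
$\phi=\pm\theta$ and $p=re^{\mp i\pi}$, and subtract. We find that $F_j(r)$ is
the integral of $e^{rt}y_j(t)$ along the path going from $\infty e^{-i\theta}$
through $0$ to $\infty e^{i\theta}$. Since $\beta_j<1$ and $\cos\theta<0$,
Cauchy's theorem lets us replace this path by $s+\gamma$. This is
\eqref{p4}.\qed

\section{Unique continuation}\label{sB}
We prove Theorem \ref{thmUC}. By \eqref{trace} there is $b\ge1$ such that
$\norm{Bv}\le b\norm{Av}$. The only other property of $B$ that we use is
\begin{equation}\label{heat}
\norm{e^{-\tau A}v}\le e^{C_0/\tau}\sup_{0<t<\tau}\norm{Be^{-tA}v},
\qquad v\in D(A),\ 0<\tau\le1.
\end{equation}
This is a standard consequence of the following result, see \cite{FI} and, for
the dependence on $\tau$, \cite{FCZ}. In a bounded connected $C^2$ domain
$\Omega'$, the Dirichlet heat equation can be driven from any
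$w_0\in L^2(\Omega')$ to $0$ in time $\tau\le1$, by a control supported in a
prescribed ball and of $L^2$ norm at most $e^{C/\tau}\norm{w_0}$.

To deduce \eqref{heat}, obtain $\Omega'\supset\Omega$ by pushing a small piece
of $\Sigma$ outwards, and place the ball in $\Omega'\setminus\overline\Omega$.
Extend $w_0\in L^2(\Omega)$ by zero. The controlled solution $w$ has norm at
most $e^{C/\tau}\norm{w_0}$ in $L^2(0,\tau;H^1_0(\Omega'))$, and it vanishes on
$\partial\Omega\setminus\Sigma$. Green's formula in $\Omega$ gives
\[
\langle w_0,e^{-\tau A}v\rangle
=\int_0^\tau\langle w(t),Be^{-(\tau-t)A}v\rangle_{L^2(\Sigma)}\,dt,
\]
and \eqref{heat} follows from the trace theorem.

\subsection{A lower bound for finitely many traces}

\begin{lemma}\label{lA}
There is $M_0\in\N$ with the following property. Let $\mu\in\N$ and
$\ell:=M_0\mu+1$. If $v\in D(A^\ell)$ and $\norm{A^\ell v}\le\mu^{2\ell}\norm v$,
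then
\[
\max_{0\le j<\ell}\mu^{-2j}\norm{BA^jv}\ge e^{-\ell}\norm v .
\]
\end{lemma}

\begin{proof}
Let $\norm v=1$, and call the maximum $\xi$. Put $\tau:=1/\mu$ and
$m:=M_0\mu$. By \eqref{mom}, $\langle Av,v\rangle\le\mu^2$, so Jensen's
inequality gives $\norm{e^{-\tau A}v}\ge e^{-\mu}$. For $x\ge0$ we have
$|e^{-x}-\sum_{j<m}(-x)^j/j!|\le x^m/m!$. Hence, for $0<t<\tau$,
\[
\norm{Be^{-tA}v}\le\sum_{j<m}\frac{\tau^j}{j!}\norm{BA^jv}
+\frac{b\tau^m}{m!}\norm{A^{m+1}v}
\le e^\mu\xi+b\mu^2\Big(\frac e{M_0}\Big)^{M_0\mu}.
\]
By \eqref{heat}, the right-hand side is at least $e^{-(C_0+1)\mu}$. Fix
$M_0\ge C_0+3$ so large that the last term is at most
$\frac12e^{-(C_0+1)\mu}$ for all $\mu\ge1$. Then
$\xi\ge\frac12e^{-(C_0+2)\mu}\ge e^{-\ell}$.
\end{proof}

\subsection{Proof of \eqref{uc1}}
Let $n\in\N$. A maximal $\rho^2/(4n)$-separated subset of $Z$ has at least $n$
points, because the intervals of radius $\rho^2/(4n)$ around its points cover
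$Z$. Choose $z_1<\dots<z_n$ in it, and put $P(w):=\prod_{i=1}^n(w+z_i)$. Then
\[
|P'(-z_i)|\ge\Big(\frac{\rho^2}{4n}\Big)^{n-1}(i-1)!\,(n-i)!.
\]
By the binomial formula and $n^{n-1}/(n-1)!\le e^n$, every polynomial $Q$ of
degree less than $n$ satisfies
\begin{equation}\label{pf}
\frac{Q(w)}{P(w)}=\sum_{i=1}^n\frac{a_i}{w+z_i},\qquad
\sum_{i=1}^n|a_i|\le(8e)^n\rho^{2-2n}\max_i|Q(-z_i)|,
\end{equation}
where $a_i=Q(-z_i)/P'(-z_i)$. Moreover $z_i\le2N^2$ and $h\in\cH_N$, so
\begin{equation}\label{low}
\norm{P(\omega A)^{-1}h}\ge\tfrac12(3N^2)^{-n}\ge(3N)^{-2n},
\qquad\omega\in\{1,\zeta,\bar\zeta\}.
\end{equation}

Now take $\mu:=3N$, $n:=M_0\mu+1$ and $v:=P(A)^{-1}h$. By \eqref{low},
$\norm{A^nv}\le1\le\mu^{2n}\norm v$. Let $j<n$ realize the maximum in Lemma
\ref{lA}, and use \eqref{pf} with $Q(w)=(w/\mu^2)^j$. Since $|Q(-z_i)|\le1$,
\[
e^{-n}(3N)^{-2n}\le\norm{BQ(A)v}\le(8e)^n\rho^{2-2n}\sup_Z\norm R .
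\]
So $\sup_Z\norm R\ge N^{-2}(\rho/24N)^{2n}$. As $n\le CN$ and $\rho/2N\le1/2$,
this gives \eqref{uc1}.\qed

\subsection{Proof of \eqref{uc2}}
Each $J_j$ is a sum of two resolvents, which might cancel. To separate them, we
first show that a suitable power of $A$ concentrates a vector near one point
$\sigma$ of the spectral axis. We then use a polynomial with a zero of high
order at $\zeta\sigma$, which suppresses only one of the two terms.

\begin{lemma}\label{lP}
Let $\delta\in(0,1)$ and $K\in\N$. There is $c_*>0$ with the following
property. Let $n\in\N$, and let $v\in D(A^n)$ be nonzero with
$\norm{A^nv}\le(c_*n)^{2n}\norm v$. Then there are $\sigma\ge1$ and an integer
$j_0$ such that, with $L:=K\lceil\sqrt\sigma\,\rceil$,
\[
L\le j_0\le n-L,\qquad
\norm{(A/\sigma)^{\pm L}A^{j_0}v}\le e^{\delta L}\norm{A^{j_0}v}.
\]
\end{lemma}

\begin{proof}
The ratios $s_j:=\norm{A^{j+1}v}/\norm{A^jv}$, $0\le j<n$, are at least $1$,
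and they are nondecreasing by the Cauchy--Schwarz inequality. So each set
\[
I_i:=\{j:e^{i\delta}\le s_j<e^{(i+1)\delta}\},\qquad i=0,1,2,\dots,
\]
consists of consecutive integers. If some $I_i$ has at least
$2K\lceil e^{i\delta/2}\rceil$ elements, take $\sigma:=e^{i\delta}$ and
$j_0:=L+\min I_i$. Then $\sigma\le s_j<e^\delta\sigma$ for $j_0-L\le j<j_0+L$,
which gives the conclusion.

Otherwise every $I_i$ has at most $4Ke^{i\delta/2}$ elements. With
$C':=4K/(1-e^{-\delta/2})$, each $j\in I_i$ then satisfies
$j+1\le C'e^{i\delta/2}\le C'\sqrt{s_j}$. Therefore
\[
\frac{\norm{A^nv}}{\norm v}=\prod_{j<n}s_j\ge\frac{(n!)^2}{(C')^{2n}}
>\Big(\frac n{eC'}\Big)^{2n},
\]
which contradicts the hypothesis if $c_*:=1/(eC')$.
\end{proof}

Let $J$ be $J_0$ or $J_1$. In both cases
\begin{equation}\label{J}
J(z)=B\big[\omega_+(\bar\zeta A+z)^{-1}+\omega_-(\zeta A+z)^{-1}\big]h
\end{equation}
with constants $\omega_\pm$ of modulus one. Fix, in this order,
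\[
\kappa:=\sin\pi\alpha,\qquad D:=\lceil2/\sqrt\kappa\,\rceil,\qquad
\delta:=\frac\kappa{384\,eb},
\]
an integer $K\ge(M_0D+1)\max(4,\delta^{-1}\ln\delta^{-1})$, and the constant
$c_*$ of Lemma \ref{lP}. They depend only on $\Omega$, $\Sigma$ and $\alpha$.

\medskip\noindent{\it Step 1: concentration.}
Take $n:=\lceil3N/(c_*\sqrt\kappa)\rceil$, choose $z_1,\dots,z_n$ and $P$ as
above, and put
\[
v_+:=P(\bar\zeta A)^{-1}h,\qquad v_-:=P(\zeta A)^{-1}h .
\]
The coefficients of $v_+$ and $v_-$ in an eigenbasis of $A$ have the same
moduli. Since $|\bar\zeta\lambda+z_i|\ge\kappa\lambda$ for $\lambda>0$,
\eqref{low} gives $\norm{A^nv_+}\le\kappa^{-n}\le(c_*n)^{2n}\norm{v_+}$. Let
$\sigma$, $j_0$ and $L$ be given by Lemma \ref{lP} for $v_+$, and set
\[
X:=A/\sigma,\qquad w_\pm:=A^{j_0}v_\pm,\qquad W:=\norm{w_+}=\norm{w_-}.
\]
As $A\ge1$, we have $W\ge(3N)^{-2n}$. By Lemma \ref{lP} and \eqref{mom},
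\begin{equation}\label{conc}
\norm{X^{-L}w_\pm}\le e^{\delta L}W,\qquad
\norm{X^mw_\pm}\le e^{\delta m}W\quad(0\le m\le L).
\end{equation}
Put $\mu:=D\lceil\sqrt\sigma\,\rceil$ and $\ell:=M_0\mu+1$. Our choice of $D$
and $K$ ensures that
\begin{equation}\label{par}
\mu^2\ge4\sigma/\kappa,\qquad\sigma\le\ell^2\le4^\ell,\qquad L\ge4\ell,\qquad
e^{-\delta L}\le\delta^\ell.
\end{equation}
Finally, let
\[
V_+:=(\bar\zeta X-\zeta)^\ell w_+,\qquad V_-:=(\zeta X-\zeta)^\ell w_- .
\]

\noindent{\it Step 2: a trace of $V_+$ is large.}
For $x>0$ we have $\kappa\le|\bar\zeta x-\zeta|\le1+x$. So
$\norm{V_+}\ge\kappa^\ell W$, while \eqref{conc} and the binomial formula give
\[
\norm{X^\ell V_+}\le\norm{X^\ell(1+X)^\ell w_+}
\le(e^\delta+e^{2\delta})^\ell W\le4^\ell W.
\]
Hence
$\norm{A^\ell V_+}\le(4\sigma/\kappa)^\ell\norm{V_+}\le\mu^{2\ell}\norm{V_+}$.
By Lemma \ref{lA} and $\sigma\le\mu^2$, there is $0\le j<\ell$ such that
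\begin{equation}\label{plus}
\norm{BX^jV_+}\ge(\kappa/e)^\ell W .
\end{equation}

\noindent{\it Step 3: the same trace of $V_-$ is small.}
For all $x>0$,
\[
x^{j+1}|x-1|^\ell\le(16\delta)^\ell+e^{-2\delta L}(x^L+x^{-L}).
\]
Indeed, if $|\ln x|\le4\delta$, then $x\le2$ and $|x-1|\le8\delta$. If
$|\ln x|>4\delta$, the left-hand side is at most
$\max(1,x)^{2\ell}\le e^{L|\ln x|/2}\le e^{-2\delta L}e^{L|\ln x|}$. Using
\eqref{conc}, \eqref{par} and the value of $\delta$, we obtain
\begin{equation}\label{minus}
\begin{split}
\norm{BX^jV_-}&\le b\sigma\norm{X^{j+1}(X-1)^\ell w_-}
\le b\sigma\big((16\delta)^\ell+2e^{-\delta L}\big)W\\
&\le3(64b\delta)^\ell W\le\tfrac12(\kappa/e)^\ell W .
\end{split}
\end{equation}

\noindent{\it Step 4: conclusion.}
The polynomial $Q(w):=w^{j_0}(w/\sigma)^j(w/\sigma-\zeta)^\ell$ has degree less
than $j_0+2\ell\le n$, and $|Q(-z_i)|\le(3N^2)^n$. Up to factors of modulus
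one, $Q(\bar\zeta A)v_+$ equals $X^jV_+$ and $Q(\zeta A)v_-$ equals $X^jV_-$.
By \eqref{pf} and \eqref{J},
\[
\sum_{i=1}^na_iJ(z_i)=\omega_+BQ(\bar\zeta A)v_++\omega_-BQ(\zeta A)v_- .
\]
Combining this with \eqref{plus}, \eqref{minus}, $\ell\le n$ and $\rho\ge1$, we
find
\[
\tfrac12(\kappa/e)^n(3N)^{-2n}\le(8e)^n(3N^2)^n\sup_Z\norm J .
\]
Since $n\le CN$ and $N\ge2$, this gives \eqref{uc2}. Theorem \ref{thmUC} is
proved.\qed

\end{document}
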